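# Correlated Rounding for Matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A correlated rounding turns each point $x$ of a polytope into a random vertex $S(x)$, using one random seed for all points. It has stretch $\alpha$ if $\mathbb E|S(x)\triangle S(x')|\le\alpha\|x-x'\|_1$ for all $x,x'$. Low stretch is known for cardinality and partition constraints. We study whether it extends to all matroids.

We show that the answer depends on whether the marginals must be exact. With exact marginals, some transversal matroids of rank $r$ force stretch $\Omega(\sqrt r)$. With marginals $(1-\varepsilon)x$, every matroid has a rounding with stretch $O(\varepsilon^{-3}\log r)$. This rounding also preserves, up to the factor $1-\varepsilon$, the multilinear extension of every nonnegative submodular function. The construction carries the vertex weights of combinatorial Bernoulli factories over to matroid polytopes.

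As an application, submodular objectives can be chased under any matroid constraint with approximation $1-1/e-\varepsilon$ and polylogarithmic competitive recourse.

## 1 Introduction

Many algorithms compute a fractional solution and then round it. When the fractional solution changes, one wants the rounded solution to change by a comparable amount. This need arises in metric labeling [16], parallel repetition [14], multi-label classification [10], and online optimization with recourse [5].

The classic case is the probability simplex. The seed is an infinite sequence of independent uniform pairs $(f,u)\in[n]\times[0,1]$, and the output is the first $f$ with $u<x_f$. Each $f$ is returned with probability $x_f$, and the stretch is at most $2$ [14, 16]. The output depends only on $x$ and the seed. Hence parties who never communicate obtain similar outputs from similar inputs, and an online algorithm can round without remembering its past.

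For subsets of size $k$, Chen et al. [10] obtained stretch $O(\log n)$, and Naor et al. [18] obtained $O(\log k)$. Anari, Haqi and Ma [1] reduced a constant bound to a covariance conjecture, a proof of which we understand to have been announced since. Buchbinder, Naor and Wajc [5] used low-recourse rounding to chase submodular objectives under cardinality and partition constraints. These works leave the case of general matroids open.

**Correlated rounding for matroids.** Let $\mathcal P$ be the independent set polytope of a matroid. A *rounding with loss $\varepsilon$ and stretch $\alpha$* is a family of random independent sets $S(x)$, $x\in\mathcal P$, defined on one probability space, such that

$$\Pr[f\in S(x)]=(1-\varepsilon)x_f,\qquad \mathbb E\,|S(x)\triangle S(x')|\le\alpha\|x-x'\|_1 .$$

The question is the following.

> *Does every matroid have a rounding with low stretch? Can that rounding also preserve submodular objectives?*

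Three examples are worth keeping in mind.

- **Uniform matroids.** The points with $\sum_f x_f=k$ form the hypersimplex studied in [1, 10, 18].
- **Graphic matroids.** The input is a fractional spanning tree, and the output is a forest.
- **Transversal matroids.** The input is a fractional set of jobs that fit into given slots, and the output is a set of jobs that fit.

**Main Results and Techniques.** We answer both parts of the question. Write $H_r=1+\frac12+\dots+\frac1r$. For a set function $\varphi$, let $\hat\varphi(x)$ be its multilinear extension: the mean of $\varphi$ when each $f$ is included independently with probability $x_f$.

**Theorem 1.1.** *For every even $L\ge2$ there is a transversal matroid of rank $r=L^2$ on $2L^2+2L$ elements for which every rounding with loss $\varepsilon\le 1/(320r)$ has stretch at least $\sqrt r/16$. This holds even on the base polytope.*

**Theorem 1.2.** *For every matroid of rank $r\geq1$ and every $\varepsilon\in(0,\frac12]$ there is a rounding with loss $\varepsilon$ and stretch at most $68H_r/\varepsilon^3$. For every nonnegative submodular $\varphi$ and every $x\in\mathcal P$, it satisfies*

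$$\mathbb E\,\varphi(S(x))\ge(1-\varepsilon)\hat\varphi(x).$$

*The rounding does not depend on $\varphi$.*

So the exact results for the hypersimplex do not extend to matroids, but an arbitrarily small constant loss brings the stretch down to $O(\log r)$. The two bounds are not tight in $\varepsilon$, since Theorem 1.1 gives only $\Omega(\varepsilon^{-1/2})$. We also do not know whether the factor $\log r$ is necessary.

Theorem 1.1 comes from a parity obstruction in a grid. Theorem 1.2 starts from an idea of Niazadeh, Paes Leme and Schneider [19]. They give each vertex of a slice of the cube an explicit monomial weight, and prove that the marginals are exact by a cancellation along one coordinate at a time. Our argument has four pieces.

- *Vertex weights as random objectives.* The weights of [19] are the probabilities with which the vertices maximize a certain random linear objective $y$. This description makes sense for any matroid.
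- *Independent margins.* An element is selected when $y_f$ exceeds a threshold determined by the other coordinates. Its margin over that threshold is independent of those coordinates. This gives exact marginals and negative dependence.
- *A monotone coupling.* The objective $y$ can be made an increasing function of $x$. If elements with small margins are discarded at random, the change in the output is bounded by the change in the optimal value.
- *A random scale.* The derivative of the expected optimal value in any coordinate is a radial derivative. Averaging over a random scaling of $x$ therefore bounds it by a single expected threshold.

These pieces give the following procedure. The thresholds $t_f$ and the map $Y$ are defined in Sections 2 and 3.

> **Algorithm 1: Correlated Rounding for a Matroid**
>
> Let $\gamma=\varepsilon/2$, $\tau_0=(1-\varepsilon)(1+\gamma)-\varepsilon/4$ and $\tau_1=\tau_0+\varepsilon/2$.
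>
> The seed consists of independent variables: $\tau$ uniform on $[\tau_0,\tau_1]$ and, for each element $f$, a uniform $U_f\in(0,1)$ and a unit exponential $V_f$.
>
> 1. Set $z=\tau x$ and $y=Y(z,U)$.
> 2. Output $S(x)=\{f:(1-z_f)(y_f-t_f(y))>\gamma V_f\}$.

**Consequence for online rounding.** Any fractional online algorithm over a matroid can be made integral at the cost of a factor $1-\varepsilon$ in submodular value and $O(\varepsilon^{-3}\log r)$ in recourse. Corollary 6.2 applies this to the chasing problem of [5].

**Paper Organization.** Section 2 collects facts about the greedy algorithm. Section 3 constructs the random objective. Section 4 proves Theorem 1.1. Section 5 proves Theorem 1.2 for positive points. Section 6 treats the remaining points, the running time and the application.

**Further Related Work.** Pipage rounding [6] and swap rounding [9] preserve marginals and submodular value for all matroids. By Theorem 1.1, no choice of their shared randomness gives them low stretch. Negative dependence on matroid polytopes is studied in [20]. The dependence property in Lemma 5.1, and its consequence for submodular functions, are those of Qiu and Singla [21].

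If only marginals matter and the algorithm may remember its past, one can maintain a decomposition of $(1-\varepsilon)x$ into independent sets by short exchange paths, as in matroid partitioning [12]. That approach gives neither a function of $x$ and the seed alone nor the submodular guarantee.

Geometrically, the weights of [19] are Wachspress–Warren coordinates [22], and the vertex law in Section 3 is a moment measure in the sense of [11]. Our coupling is the Knothe–Rosenblatt map. The use of forced long paths in Section 4 resembles Hesse's lower bounds for shortcutting directed graphs [13].

## 2 Preliminaries

Let the matroid have ground set $E=[n]$, rank function $\operatorname{rk}$ and rank $r$. Points of $\mathcal P$ vanish on loops, so we assume there are none. We write $x(A)=\sum_{f\in A}x_f$ and $a^+=\max(a,0)$. Recall that

$$\mathcal P=\{x\ge0:\ x(A)\le\operatorname{rk}(A)\text{ for all }A\}.$$

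For $y\in\mathbb R^E$, let $h(y)$ be the maximum of $y(I)$ over independent sets $I$. This is the support function of $\mathcal P$. The greedy algorithm gives

$$h(y)=\int_0^\infty\operatorname{rk}\{f:y_f>s\}\,ds. \tag{1}$$

Thus $h$ is nondecreasing and submodular: $h(y\vee y')+h(y\wedge y')\le h(y)+h(y')$.

**Definition 2.1 (Thresholds and margins).** The *threshold* and the *margin* of $f$ are

$$t_f(y)=\inf\{s\ge0:\ f\notin\operatorname{span}\{g\ne f:y_g>s\}\},\qquad m_f(y)=y_f-t_f(y).$$

The threshold does not depend on $y_f$. It is nondecreasing in $y$, is $1$-Lipschitz in $\ell_\infty$, and lies between $0$ and $\max_g y_g^+$.

**Lemma 2.2.**

1. *The function $h(y)-m_f(y)^+$ does not depend on $y_f$.*
2. *The set $\{f:m_f(y)>0\}$ is independent.*
3. *If $y\le y'$, then*
$$\sum_f\big[(y'_f-t_f(y'))^+-(y_f-t_f(y'))^+\big]\le h(y')-h(y).$$

*Proof.* In (1), the element $f$ adds one to the rank at level $s$ exactly when $t_f(y)<s<y_f$, up to endpoints. This proves the first claim.

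If $m_f(y)>0$, lowering $y_f$ strictly lowers $h$. So $f$ belongs to every maximum-weight independent set, which proves the second claim.

For the third, raise the coordinates from $y$ to $y'$ one at a time. Raising $f$ increases $h$ by $(y'_f-t)^+-(y_f-t)^+$, where the current threshold $t$ is at most $t_f(y')$. This expression is nonincreasing in $t$. ∎

## 3 A Random Objective for Matroids

We first explain where the distribution comes from. Consider a generic slice $\{x\in[0,1]^n:Wx=b\}$, and a vertex whose zero, one and fractional coordinates form sets $A$, $B$ and $C$. The weight of this vertex in [19] is

$$|\det W_C|\prod_{i\in A}(1-x_i)\prod_{i\in B}x_i\prod_{i\in C}x_i(1-x_i).$$

Dividing by the common factor $\prod_i x_i(1-x_i)$ leaves

$$\frac{|\det W_C|}{\prod_{i\in A}x_i\prod_{i\in B}(1-x_i)}.$$

Up to a constant, this is the integral of $e^{\langle x,y\rangle-h(y)}$ over the normal cone of the vertex. Here $h$ is the support function of the slice, and $y$ is taken modulo the row space of $W$. Indeed, after setting $y_C=0$ the cone is an orthant, and the Jacobian is proportional to $|\det W_C|$.

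Matroid polytopes are usually not slices of the cube, and by [19] they usually have no Bernoulli factory. The integrand, however, is still available.

**Definition 3.1.** For $z$ in the interior of $\mathcal P$, let $\nu_z$ be the law on $\mathbb R^E$ with density

$$Z(z)^{-1}\exp\big(\langle z,y\rangle-h(y)\big).$$

We write $\mathbb E_z$ for expectation under $\nu_z$.

Since $z$ is interior, $h(y)-\langle z,y\rangle\ge c\|y\|$ for some $c>0$, locally uniformly in $z$. Thus $Z$ is finite and smooth, and $\nabla\log Z(z)=\mathbb E_z y$.

The next lemma takes the place of the one-coordinate cancellation in [19].

**Lemma 3.2 (Independent margins).** *Under $\nu_z$, the margin $m_f$ is independent of $(y_g)_{g\ne f}$. With probability $z_f$ it is an exponential variable of rate $1-z_f$. Otherwise it is the negative of an exponential variable of rate $z_f$. In particular,*

$$\mathbb E_z y_f=\mathbb E_z t_f+\frac{z_f}{1-z_f}-\frac{1-z_f}{z_f}. \tag{2}$$

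*Proof.* Fix the other coordinates. By Lemma 2.2(1), the conditional density of $m_f$ is proportional to $\exp(z_fm-m^+)$. This function does not involve the fixed coordinates. Its integrals over $m>0$ and $m<0$ are $1/(1-z_f)$ and $1/z_f$. ∎

**Lemma 3.3 (Small thresholds).** *If $z>0$ lies in $(1-\sigma)\mathcal P$ with $\sigma\in(0,1)$, then $\mathbb E_z t_f\le H_r/\sigma$ for every $f$.*

*Proof.* Condition on the sequence $b_1,\dots,b_k$ chosen by the greedy algorithm, and put $F_j=\operatorname{span}\{b_1,\dots,b_j\}$. Up to a null set, this event is parametrized linearly by arbitrary positive numbers $d_1,\dots,d_k$ and $s_g$, one for each unchosen $g$, as follows:

- $y_{b_j}=d_j+\dots+d_k$;
- $y_g=y_{b_j}-s_g$, if $j$ is the first index with $g\in F_j$;
- $y_g=-s_g$, if $g$ lies in none of the $F_j$.

In these coordinates,

$$h(y)-\langle z,y\rangle=\sum_j d_j\big(j-z(F_j)\big)+\sum_g z_gs_g .$$

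So $d_j$ is exponential with rate $j-z(F_j)\ge\sigma j$. Finally, $t_f\le\max_g y_g^+=\sum_jd_j$. ∎

To couple the laws $\nu_z$, we generate the coordinates in order. For $U\in(0,1)^n$, let $Y_i(z,U)$ be the $U_i$-quantile of the conditional law of $y_i$ under $\nu_z$, given that $y_j=Y_j(z,U)$ for all $j<i$. If $U$ is uniform, then $Y(z,U)$ has law $\nu_z$.

**Lemma 3.4 (Monotone coupling).** *If $z\le z'$ and $U\le U'$, then $Y(z,U)\le Y(z',U')$.*

*Proof.* A positive function on a product of totally ordered sets is *log-supermodular* if $p(a\vee b)p(a\wedge b)\ge p(a)p(b)$. Integrating out variables preserves this property (Karlin and Rinott [15]).

Since $h$ is submodular, $\exp(\langle\zeta,y\rangle-h(y))$ is log-supermodular in $(\zeta,y)\in\{z,z'\}\times\mathbb R^n$. Integrate out $y_{i+1},\dots,y_n$, and call the result $p$. For $a\le a'$ in $\mathbb R^{i-1}$, the ratio $p(z',a',s)/p(z,a,s)$ is then nondecreasing in $s$.

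The corresponding conditional laws of $y_i$ are therefore stochastically ordered, and so are their quantiles. The claim follows by induction on $i$. ∎

## 4 Necessary Conditions for Low Stretch

This section proves Theorem 1.1. We construct a point $x^\circ$ and $2L$ points at distance one from it. Each nearby point forces certain pairs of elements to be complementary, and no single set can meet most of these requirements at once.

### 4.1 The matroid

The slots are the pairs $v=(i,j)\in[L]^2$. Each slot has two *residents*, $v^0$ and $v^1$, and both may use $v$. Define

$$p(v)=v^0,\qquad q(v)=\begin{cases}v^1&\text{if $i$ and $j$ are both odd,}\\ v^0&\text{otherwise.}\end{cases}$$

If $j>1$, the element $p(i,j)$ may also use slot $(i,j-1)$. If $i>1$, the element $q(i,j)$ may also use slot $(i-1,j)$.

Each row $i$ has an extra element that may use only $(i,L)$. Each column $j$ has an extra element that may use only $(L,j)$. A set is independent if its elements can be assigned to distinct allowed slots.

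We specify a point by *designating* two elements to each slot, with no element designated twice. Designated elements get mass $\frac12$, and all others get mass $0$. Choosing one element of each pair gives a basis, so every such point is in the base polytope.

- For $x^\circ$, every resident is designated to its own slot.
- For the point $x^\ell$ of a row $\ell=i$, modify $x^\circ$ as follows. Drop $p(i,1)$, designate $p(i,j)$ to $(i,j-1)$ for $j>1$, and designate the row's extra element to $(i,L)$.
- For the point $x^\ell$ of a column $\ell$, do the same with $q$ and the column's extra element.

Then $\|x^\ell-x^\circ\|_1=1$ for each of the $2L$ lines $\ell$. Call a pair of elements *balanced* in a set if the set contains exactly one of them.

**Lemma 4.1.** *Let $x$ be one of these points, and let $S$ be a random independent set with marginals $(1-\varepsilon)x$. The expected number of designated pairs that are unbalanced in $S$ is at most $13\varepsilon L^3$.*

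*Proof.* We use a potential $\pi:[L]^2\to[0,6L]$. For $x^\circ$, take $\pi(i,j)=i+j$. For the point of row $i_0$, take

$$\pi(i,j)=\begin{cases}i+j&i<i_0,\\4L-j&i=i_0,\\4L+i+j&i>i_0,\end{cases}$$

and transpose this definition for a column. In every case, each allowed slot of a designated element, other than its designated slot, has potential smaller by at least one.

Fix an assignment of $S$ to slots. Let $N$ be the number of empty slots, and let $D$ be the number of elements not in their designated slots. Then $\mathbb EN=\varepsilon L^2$. Comparing the potentials of the designated and the occupied slots gives

$$\mathbb ED\le\sum_v\pi(v)\big(1-\varepsilon-\Pr[v\text{ is occupied}]\big)\le6L\,\mathbb EN=6\varepsilon L^3 .$$

If $S$ contains neither element designated to $v$, then $v$ is empty or holds a misplaced element. If it contains both, one of them is misplaced. Hence at most $N+2D$ pairs are unbalanced. ∎

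### 4.2 Proof of Theorem 1.1

A *link* of row $i$ is a pair $\{(i,j)^1,\,p(i,j+1)\}$ with $j<L$. A link of column $j$ consists of $q(i+1,j)$ and the resident of $(i,j)$ other than $q(i,j)$, with $i<L$. The links of a line $\ell$ are disjoint, and they are designated pairs of $x^\ell$.

Partition the grid into $L^2/4$ blocks of size $2\times2$. Consider the block with slots

$$a=(i,j),\quad b=(i,j+1),\quad c=(i+1,j+1),\quad d=(i+1,j),$$

where $i$ and $j$ are odd. It contains four resident pairs and four links.

We claim that these eight pairs cannot all be balanced in one set. Suppose they are, and let $\xi$ be the indicator of the set. Then $\xi\circ p$ is constant along each row of the block, and $\xi\circ q$ is constant along each column. Since $p=q$ at $b$, $c$ and $d$,

$$\xi(p(a))=\xi(b^0)=\xi(c^0)=\xi(d^0)=\xi(q(a)).$$

But $p(a)$ and $q(a)$ are the two residents of $a$, so this contradicts balance.

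By Lemma 4.1, the expected number of unbalanced links in $S(x^\circ)$ is therefore at least $L^2/4-13\varepsilon L^3$. Some line $\ell$ accounts for at least $L/8-7\varepsilon L^2$ of them.

By the same lemma, at most $13\varepsilon L^3$ links of $\ell$ are unbalanced in $S(x^\ell)$, in expectation. A link that is balanced in only one of the two sets meets their symmetric difference. Hence

$$\mathbb E\,|S(x^\circ)\triangle S(x^\ell)|\ge\frac L8-20\varepsilon L^3\ge\frac L{16}. \qquad∎$$

**Remark.** The line $\ell$ was chosen using only the law of $S(x^\circ)$. The bound therefore also applies to online roundings that remember their past.

## 5 Rounding Positive Points

We now prove Theorem 1.2 for points $x\in\mathcal P$ with all coordinates positive. Since $\frac12\le\tau_0<\tau_1\le1-\varepsilon/4$, the point $z=\tau x$ is interior, and Algorithm 1 is well defined. Its output is independent by Lemma 2.2(2).

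Given $\tau$ and $y$, the element $f$ is output with probability $\psi(z_f,m_f)$, where

$$\psi(\zeta,m)=1-\exp\big(-(1-\zeta)m^+/\gamma\big).$$

This function is nonincreasing in $\zeta$, nondecreasing in $m$, and $(1/\gamma)$-Lipschitz in $m^+$.

### 5.1 Checking the marginals

Fix $\tau$ and the coordinates of $y$ other than $y_f$. By Lemma 3.2, with probability $z_f$ the variable $(1-z_f)m_f$ is a unit exponential, and otherwise it is negative. A unit exponential exceeds $\gamma V_f$ with probability $1/(1+\gamma)$. Thus

$$\Pr\big[f\in S(x)\ \big|\ \tau,\ (y_g)_{g\ne f}\big]=\frac{z_f}{1+\gamma}. \tag{3}$$

Since $\mathbb E\tau=(1-\varepsilon)(1+\gamma)$, the marginal of $f$ is $(1-\varepsilon)x_f$.

### 5.2 Checking the submodular guarantee

**Lemma 5.1.** *Fix $\tau$, and let $S=S(x)$. If $D$ is a nonincreasing function on subsets of $E\setminus\{f\}$, then*

$$\operatorname{Cov}\big(\mathbf 1\{f\in S\},\,D(S\setminus\{f\})\big)\ge0.$$

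*Proof.* Condition on $y_g$ and $V_g$ for all $g\ne f$, and let $y_f$ vary. The probability that $f\in S$ is nondecreasing in $y_f$. The thresholds of the other elements are nondecreasing in $y_f$, so $S\setminus\{f\}$ shrinks and $D(S\setminus\{f\})$ is nondecreasing.

Two nondecreasing functions of one real variable have nonnegative covariance. So the conditional covariance is nonnegative. By (3), the conditional mean of $\mathbf 1\{f\in S\}$ is constant, and the conditional means contribute nothing to the total covariance. ∎

Keep $\tau$ fixed. Let $X$ be independent of $S$ and include each $f$ independently with probability $z_f/(1+\gamma)$. Put $T_i=(S\cap[i])\cup(X\setminus[i])$, so that $T_0=X$ and $T_n=S$. Then

$$\varphi(T_i)-\varphi(T_{i-1})=\big(\mathbf 1\{i\in S\}-\mathbf 1\{i\in X\}\big)D_i,$$

where $D_i$ is the marginal value of $i$ with respect to $(S\cap[i-1])\cup(X\setminus[i])$.

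Given $X\setminus[i]$, submodularity makes $D_i$ a nonincreasing function of $S\setminus\{i\}$. The expectation of the right side is therefore nonnegative by Lemma 5.1. Summing over $i$,

$$\mathbb E[\varphi(S)\mid\tau]\ge\hat\varphi\Big(\frac{\tau x}{1+\gamma}\Big)\ge\frac{\tau}{1+\gamma}\,\hat\varphi(x).$$

The last step holds because $s\mapsto\hat\varphi(sx)$ is concave on $[0,1]$ and nonnegative at $0$. Averaging over $\tau$ gives the guarantee.

### 5.3 Bounding the stretch

Define

$$G(z)=\mathbb E_z h(y),\qquad \Phi(x)=\mathbb E_\tau\,G(\tau x).$$

We first charge changes in the output to $\Phi$, and then show that $\Phi$ is Lipschitz.

**Lemma 5.2.** *If $0<x\le x'$ are in $\mathcal P$, then*

$$\mathbb E\,|S(x)\triangle S(x')|\le\frac2\gamma\big(\Phi(x')-\Phi(x)\big).$$

*Proof.* Fix $\tau$. Put $z=\tau x$, $z'=\tau x'$, $y=Y(z,U)$ and $y'=Y(z',U)$. By Lemma 3.4, $y\le y'$. Define

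$$a_f=\psi\big(z_f,\,y_f-t_f(y)\big),\qquad a'_f=\psi\big(z'_f,\,y'_f-t_f(y')\big),\qquad c_f=\psi\big(z'_f,\,y_f-t_f(y')\big).$$

Both runs use the same $V_f$. So, given $U$, they disagree on $f$ with probability $|a_f-a'_f|$. By monotonicity, $c_f\le\min(a_f,a'_f)$. Hence

$$|a_f-a'_f|\le a_f+a'_f-2c_f=2(a'_f-c_f)+(a_f-a'_f).$$

By (3), the last term has mean $(z_f-z'_f)/(1+\gamma)\le0$. By the Lipschitz property of $\psi$ and Lemma 2.2(3),

$$\sum_f(a'_f-c_f)\le\frac1\gamma\big(h(y')-h(y)\big).$$

Now take expectations over $U$ and $\tau$. ∎

**Lemma 5.3.** *For every positive $x\in\mathcal P$ and every $e\in E$, we have $0\le\partial_e\Phi(x)\le17H_r/\varepsilon^2$.*

*Proof.* Since $h$ is nondecreasing, Lemma 3.4 gives $\partial_eG\ge0$.

The function $h(y)-\langle z,y\rangle$ is positively homogeneous in $y$. So for $\lambda>0$,

$$\int e^{-\lambda(h(y)-\langle z,y\rangle)}\,dy=\lambda^{-n}Z(z).$$

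Differentiating at $\lambda=1$ gives $G(z)=n+\langle z,\nabla\log Z(z)\rangle$. Therefore

$$\partial_eG(z)=\partial_e\log Z(z)+\sum_fz_f\,\partial_f\partial_e\log Z(z).$$

Put $u(\tau)=\tau\,(\partial_e\log Z)(\tau x)=\tau\,\mathbb E_{\tau x}y_e$. The last display says that $(\partial_eG)(\tau x)=u'(\tau)$. Since this is nonnegative and $\tau\le1$,

$$0\le\partial_e\Phi(x)=\frac2\varepsilon\int_{\tau_0}^{\tau_1}\tau\,u'(\tau)\,d\tau\le\frac2\varepsilon\big(u(\tau_1)-u(\tau_0)\big).$$

By (2),

$$u(\tau)=\tau\,\mathbb E_{\tau x}t_e+\frac{\tau^2x_e}{1-\tau x_e}+\tau-\frac1{x_e}.$$

The term $1/x_e$ cancels in the difference. The first two terms are nonnegative at $\tau_0$. At $\tau_1\le1-\varepsilon/4$, the first is at most $4H_r/\varepsilon$ by Lemma 3.3, and the second is at most $4/\varepsilon$. Thus

$$\partial_e\Phi(x)\le\frac{8(H_r+1)}{\varepsilon^2}+1\le\frac{17H_r}{\varepsilon^2}. \qquad∎$$

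Since $2/\gamma=4/\varepsilon$, the two lemmas give stretch $68H_r/\varepsilon^3$ for comparable positive points. For arbitrary positive $x,x'\in\mathcal P$, pass through $x\wedge x'$. This point is positive, lies in $\mathcal P$, and satisfies

$$\|x-x\wedge x'\|_1+\|x'-x\wedge x'\|_1=\|x-x'\|_1.$$

The triangle inequality completes the proof for positive points.

## 6 Rounding Arbitrary Points

*Proof of Theorem 1.2.* For $x\in\mathcal P$ and $\eta\in(0,1)$, let $x^\eta=(1-\eta)x+(\eta/n)\mathbf 1$. This is a positive point of $\mathcal P$, because there are no loops.

By Section 5, the indicator vectors of $S(x^\eta)$ are Cauchy in $L^1$ as $\eta\to0$. Define $S(x)$ to be their limit, which agrees with Algorithm 1 when $x$ is positive. There are finitely many independent sets, so $S(x)$ is almost surely independent. The marginals, the stretch bound and the submodular guarantee all pass to the limit. ∎

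### 6.1 Computing the rounding

We work with real arithmetic and an independence oracle. We use the following result of Applegate and Kannan [2]. Let $W$ be convex and $\Lambda$-Lipschitz on $[-R,R]^d$, and given by an evaluation oracle. Then the density proportional to $e^{-W}$ can be sampled within total variation distance $\beta$ in time polynomial in $d,R,\Lambda$ and $1/\beta$.

**Proposition 6.1.** *Given $x$, the seed and $\delta\in(0,1)$, a randomized algorithm running in time $\operatorname{poly}(n,1/\varepsilon,1/\delta)$ outputs an independent set. This set equals $S(x)$ with probability at least $1-\delta$ over the seed and the algorithm's coins.*

*Proof.* Let $\alpha=68H_r/\varepsilon^3$. Replace $x$ by $x^\eta$ with $\eta=\delta/(4n\alpha)$. This changes $S(x)$ with probability at most $\delta/2$.

The function $W(y)=h(y)-\langle z,y\rangle$ is convex, is $1$-Lipschitz in $\ell_1$, and can be evaluated by the greedy algorithm. Moreover,

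$$W(y)\ge\frac\varepsilon4h(y)+\sum_fz_f(-y_f)^+\ge\kappa\|y\|_\infty,\qquad \kappa=\min\Big(\frac\varepsilon4,\frac\eta{2n}\Big).$$

So there is a polynomially bounded $R$ with $\nu_z(\|y\|_\infty>R)\le\delta/100$. Likewise, if some coordinates are fixed in $[-R,R]$, the conditional law of the others can be truncated to a box of polynomial size and sampled by [2].

Compute $\tilde y_1,\dots,\tilde y_n$ in order, taking $\tilde y_i$ to be the empirical $U_i$-quantile of samples from its conditional law. Output the empty set if some $|\tilde y_i|$ exceeds $R$. With $\operatorname{poly}(n,1/\varepsilon,1/\delta,1/\beta)$ samples, each $\tilde y_i$ is an exact conditional quantile at a level within $\beta$ of $U_i$, except with total probability $\beta$.

On that event, Lemma 3.4 places both $\tilde y$ and $y=Y(z,U)$ between

$$\underline y=Y(z,U-\beta\mathbf 1)\quad\text{and}\quad\overline y=Y(z,U+\beta\mathbf 1),$$

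provided $U\in(\beta,1-\beta)^n$. For other $U$, set $\underline y=\overline y=y$.

The laws of $\underline y$ and $\overline y$ are within $O(n\beta)$ of $\nu_z$ in total variation. After clipping their coordinates to $[-R,R]$, the nonnegative differences $\overline y_f-\underline y_f$ therefore have mean $O(n\beta R)$. By Markov's inequality, an inverse polynomial $\beta$ ensures that, except with probability $\delta/4$, the algorithm does not abort and

$$\|\tilde y-y\|_\infty\le\frac{\delta\gamma}{8n}.$$

Apply step 2 of Algorithm 1 to $\tilde y$. The output is independent by Lemma 2.2(2). Each margin differs from its true value by at most $\delta\gamma/(4n)$. Since $V$ is independent of $y$ and $\tilde y$, some decision differs with probability at most $\delta/4$. ∎

### 6.2 Chasing submodular objectives

In the problem of [5], an oblivious adversary reveals nonnegative monotone submodular functions $\varphi_k$ and targets $v_k$, for $k=1,2,\dots$. Each target is attained by some independent set. An algorithm maintains independent sets $S_k$, starting from $S_0=\emptyset$, and pays recourse $\sum_k|S_k\triangle S_{k-1}|$. Let $\mathrm{OPT}$ be the least recourse of any sequence that attains every target. We take the ground set to be fixed.

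**Corollary 6.2.** *For every matroid and every $\varepsilon\in(0,\frac12]$, an online algorithm achieves $\mathbb E\,\varphi_k(S_k)\ge(1-1/e-2\varepsilon)v_k$ for all $k$, with expected recourse*

$$O\big(\varepsilon^{-4}H_r\log(n/\varepsilon)\big)\cdot\mathrm{OPT}.$$

*Proof.* We follow the fractional approach of [5] and use two published results.

The first is due to Bhattacharya, Buchbinder, Levin and Saranurak [3]. Suppose nonempty bodies $\{x\ge0:C^kx\ge\mathbf 1,\ P^kx\le\mathbf 1\}$ with nonnegative matrices arrive online. Then one can choose $x^k\geq0$ with $C^kx^k\ge\mathbf 1$ and $P^kx^k\le(1+\varepsilon)\mathbf 1$, whose $\ell_1$ movement from the origin is $O(\varepsilon^{-1}\log(n/\varepsilon))$ times that of the best feasible sequence.

The second is due to Calinescu, Chekuri, Pál and Vondrák [7]. For nonnegative monotone submodular $\varphi$ and $x\in[0,1]^n$, we have $\hat\varphi(x)\ge(1-1/e)\varphi^*(x)$, where

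$$\varphi^*(x)=\min_{A\subseteq E}\Big[\varphi(A)+\sum_fx_f\big(\varphi(A\cup\{f\})-\varphi(A)\big)\Big].$$

The set $\{x\in\mathcal P:\varphi_k^*(x)\ge v_k\}$ is a body of the required form. By submodularity, it contains the indicator vector of every independent set attaining $v_k$.

Run the algorithm of [3] on these bodies and output $S_k=S\big(x^k/(1+\varepsilon)\big)$. The point $x^k/(1+\varepsilon)$ lies in $\mathcal P$, and its $\varphi_k^*$-value is at least $v_k/(1+\varepsilon)$. Theorem 1.2 gives the recourse bound, and also

$$\mathbb E\,\varphi_k(S_k)\ge\frac{1-\varepsilon}{1+\varepsilon}\Big(1-\frac1e\Big)v_k\ge\Big(1-\frac1e-2\varepsilon\Big)v_k. \qquad∎$$

The corollary concerns value and recourse only. We make no claim about the running time of its fractional step.
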